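\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof of Claim \theclaim.}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sa}{\mathrm{SA}}
\newcommand{\sos}{\mathrm{SoS}}
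\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\title{Sherali-Adams feasibility and Weisfeiler-Leman equivalence\\ on the original structures: a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Butti and Dalmau characterized the $k$th Sherali-Adams relaxation of the homomorphism problem from $\bA$ to $\bB$ by means of homomorphisms and fractional isomorphisms between auxiliary structures that encode $k$-tuples. We determine when the encoding can be removed, so that feasibility is witnessed by $\bA\to\bX_1\equiv_k\bX_2\to\bB$, where $\equiv_k$ is $k$-variable Weisfeiler-Leman equivalence. If $\bB$ lies on the tractable side of the CSP dichotomy, such a decomposition exists as soon as level $k+2|B|-2$ is feasible, and even local consistency at that level suffices. For every other $\bB$ and all large $k$, no level of the Sherali-Adams or the sum-of-squares hierarchy suffices. With no restriction on $\bB$ and no loss in the level, the characterization holds exactly for $k\le2$, while a guarded version holds for every $k$. It follows that on tractable templates both hierarchies are simulated by local consistency, instance by instance.
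\end{abstract}

\section{Introduction}

The Constraint Satisfaction Problem (CSP) asks whether a finite structure $\bA$ has a homomorphism to a finite structure $\bB$. For a fixed template $\bB$ its complexity is known. By the theorem of Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk20}, it is solvable in polynomial time if $\bB$ has a weak near-unanimity (WNU) polymorphism, and NP-complete otherwise.

Both homomorphism and isomorphism come with a standard hierarchy of efficient tests. For the former it is the Sherali-Adams hierarchy of linear programs $\sa^k$. For the latter it is the Weisfeiler-Leman hierarchy of equivalences $\equiv_k$, which corresponds to counting logic with $k$ variables \cite{CFI}. When the Sherali-Adams method is applied to isomorphism, the two hierarchies interleave \cite{AM,Malkin}.

Butti and Dalmau \cite{BD} found a link that goes across the two problems: $\sa^1(\bA,\bB)$ is feasible if and only if $\bA\to\bX_1\equiv_1\bX_2\to\bB$ for some $\bX_1,\bX_2$. They reach level $k$ by applying this result to structures $\bA^{*_k}$ and $\bB^{*_k}$ whose elements are the tuples and constraints of $\bA$ and $\bB$. The intermediate structures then live in an auxiliary signature and need not encode anything, and the equivalence between them is still $\equiv_1$. Barto, Butti and Dalmau \cite{BBD} extended the first level to promise and valued problems. At higher levels their theorem, the strongest we know of, has the same form.

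The statement one would like is that feasibility of $\sa^k(\bA,\bB)$ amounts to the existence of structures $\bX_1,\bX_2$ in the original signature with
\begin{equation}\label{eq:star}\tag{$\star$}
\bA\to\bX_1\equiv_k\bX_2\to\bB .
\end{equation}
That \eqref{eq:star} implies feasibility follows from \cite{BD}. The converse is trivial for templates that $\sa^k$ decides. For linear equations it is given by the Cai-F\"urer-Immerman construction \cite{CFI,ABD}.

Our main result is that, if a loss in the level is allowed, the converse holds precisely for the templates with a WNU polymorphism. For those, \eqref{eq:star} follows from feasibility at level $k+2|B|-2$, and in fact from local consistency at that level (Theorem~\ref{thm:taylor}). For all other templates and all large $k$, it follows from no level at all, even of the stronger sum-of-squares hierarchy (Theorem~\ref{thm:hard}). We also settle the question without loss for arbitrary templates. The converse is true for $k\le2$ and false for each $k\ge3$, and it becomes true for all $k$ if only guarded tuples are compared (Theorem~\ref{thm:all}). This last statement contains the decomposition of \cite{BD}.

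For Theorem~\ref{thm:taylor} we show that a locally consistent instance becomes satisfiable on a cover built from cosets of finite groups. Such covers satisfy \eqref{eq:star} by the argument of \cite{CFI,ABD}. A structure theorem of Zhuk \cite{Zhuk24} reduces the task to a central case. There we use a polynomial retraction, in the manner of Mar\'oti \cite{Maroti} and Bulatov \cite{Bulatov}, to turn the translations of the WNU operation into permutations, and these generate the groups. Two preprints of December 2026 \cite{Universal,FPT} give new algorithms for tractable CSPs. We have not compared their proofs with ours, and claim no priority over them for this algebraic step.

Theorem~\ref{thm:hard} builds on the known fact that counting logic can express semidefinite programming \cite{DW,AO18,MRV,RS}. We observe that \eqref{eq:star} yields \emph{rational} solutions, and we construct instances that have only irrational ones. Their feasibility is proved by interpolation, an idea used by Grigoriev \cite{Grigoriev} and Potechin \cite{Potechin}.

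Two questions remain open. We do not know whether the additive loss in Theorem~\ref{thm:taylor} is necessary. For NP-complete templates and $k\ge3$ we rule out the two natural descriptions of \eqref{eq:star}, but we do not give an exact one.

\section{Preliminaries}

\paragraph*{Relational structures.}
All structures are finite. We follow the notation of \cite{BD}: $A$ is the universe of $\bA$, a \emph{constraint} of $\bA$ is an expression $R(\ba)$ with $\ba\in R(\bA)$, and $\{\ba\}$ is the set of entries of $\ba$. The maximum arity in the signature $\sigma$ is denoted by $r$. An operation $w$ of arity $n\ge3$ is a \emph{WNU} if $w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y)$. It is a \emph{polymorphism} of $\bB$ if it is a homomorphism $\bB^n\to\bB$.

\paragraph*{Weisfeiler-Leman equivalence.}
Fix $k\ge1$. A \emph{cell} of $\bX$ is a tuple of length at most $k$ or a constraint. Its \emph{shape} records its length, its relation symbol if it has one, and which of its entries coincide. For a cell $\bx$ of length $j$ and $\bi\in[j]^{j'}$ with $j'\le k$, the projection $\pi_\bi\bx$ is a tuple, and hence a cell.

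A colouring of the cells is \emph{equitable} if cells of one colour have one shape, and each $\pi_\bi$ maps each colour class onto a colour class with fibres of equal size. We write $\bX\equiv_k\bY$ if $\bX$ and $\bY$ have equitable colourings in which every colour has the same shape, the same number of cells and the same images under the $\pi_\bi$ on both sides. The cells are the elements of $\bX^{*_k}$, and such a pair of colourings amounts to a common equitable partition of $\bX^{*_k}$ and $\bY^{*_k}$. So this is the relation $\equiv_k$ of \cite{BD}. For $k\ge r$ it is equivalence in $k$-variable counting logic \cite{BBD}. It becomes finer as $k$ grows.

A \emph{$k$-chain} from $\bA$ to $\bB$ is a sequence $\bA=\bX_0,\dots,\bX_m=\bB$ in which $\bX_i\to\bX_{i+1}$ or $\bX_i\equiv_k\bX_{i+1}$ for each $i$.

A cell is \emph{guarded} if it is a constraint or a projection of one. We define $\equiv^g_k$ like $\equiv_k$, but colour the guarded cells only; compare the relational colour refinement of \cite{SS}. We denote by $\bA^+$ the expansion of $\bA$ by the full $k$-ary relation $A^k$.

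\paragraph*{Relaxations of homomorphism.}
A solution of $\sa^k(\bA,\bB)$ consists of probability distributions $p_V$ on $B^V$, for $V\subseteq A$ with $|V|\le k$, and $p_{R(\ba)}$ on $\{f\in B^{\{\ba\}}\mid f(\ba)\in R(\bB)\}$, for each constraint. The marginal of each of them on a set $U$ of size at most $k$ must be $p_U$. Equivalently, each cell $\bx$ carries the distribution $p_\bx$ of the tuple $f(\bx)$, and $\pi_\bi$ takes $p_\bx$ to $p_{\pi_\bi\bx}$.

A solution of $\sos^\ell(\bA,\bB)$ is a solution of $\sa^{2\ell}(\bA,\bB)$ whose \emph{moment matrix}
\[
M[(\bx,\bb),(\bx',\bb')]=p_{\bx\bx'}(\bb\bb')\qquad(\bx,\bx'\in A^\ell,\ \bb,\bb'\in B^\ell)
\]
is positive semidefinite. For $\ell=1$ this is the Gram matrix of vectors $v_{a,b}$, and $v_0=\sum_b v_{a,b}$ is a unit vector that does not depend on $a$.

We say that $\bA$ is \emph{$k$-consistent} for $\bB$ if, for the sets $W\subseteq A$ with $|W|\le k$, there are non-empty sets $S_W$ of homomorphisms to $\bB$ from the substructure induced by $W$, such that restriction maps $S_W$ onto $S_V$ whenever $V\subseteq W$. If $k\ge r$, the supports of a solution of $\sa^k$ form such a family.

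The next lemma is proved in Appendix~\ref{app}. Its first assertion is from \cite{BD}, and the second uses the coherent algebra argument of \cite{MRV,RS}.

\begin{lemma}\label{le:transfer}
If there is a $k$-chain from $\bA$ to $\bB$, then $\sa^k(\bA,\bB)$ is feasible, and $\sos^\ell(\bA,\bB)$ has a rational solution whenever $3\ell\le k$.
\end{lemma}

\subsection{Main results}

\begin{theorem}\label{thm:taylor}
Let $\bB$ have a WNU polymorphism and let $k\ge\max(3,r)$. For every $\bA$, each of the following conditions implies the next:
\begin{enumerate}
\item $\sa^{k+2|B|-2}(\bA,\bB)$ is feasible;
\item $\bA$ is $(k+2|B|-2)$-consistent for $\bB$;
\item there are $\sigma$-structures $\bX_1,\bX_2$ with $\bA\to\bX_1\equiv_k\bX_2\to\bB$;
\item there is a $k$-chain from $\bA$ to $\bB$;
\item $\sa^k(\bA,\bB)$ is feasible.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hard}
Let $\bB$ have no WNU polymorphism. Then there is $k$ such that, for every $K$, there is a structure $\bA$ for which $\sos^K(\bA,\bB)$ is feasible but there is no $k$-chain from $\bA$ to $\bB$. For one Boolean template with $r=3$ this holds with $k=3$.
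\end{theorem}

Thus $\bB$ has a WNU polymorphism if and only if, for every $k$, feasibility of some fixed level of the Sherali-Adams hierarchy implies \eqref{eq:star}. The third theorem concerns arbitrary templates.

\begin{theorem}\label{thm:all}
Let $k\ge1$. For all $\sigma$-structures $\bA,\bB$ the following are equivalent:
\begin{enumerate}
\item $\sa^k(\bA,\bB)$ is feasible;
\item there are $\bX_1,\bX_2$ with $\bA^+\to\bX_1\equiv^g_k\bX_2\to\bB^+$.
\end{enumerate}
If $k\le2$, then the following is also equivalent:
\begin{enumerate}\setcounter{enumi}{2}
\item there are $\sigma$-structures $\bX_1,\bX_2$ with $\bA\to\bX_1\equiv_k\bX_2\to\bB$.
\end{enumerate}
For every $k\ge3$ there are graphs that satisfy (1) but not (3).
\end{theorem}

Passing from the structures in (2) to their guarded cells, and forgetting the added relation, gives the decomposition of $\bA^{*_k}$ and $\bB^{*_k}$ in \cite{BD}.

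\section{Proof of Theorem \ref{thm:taylor}}

Given Lemma~\ref{le:transfer}, only $(2)\Rightarrow(3)$ needs proof. We fix $\bA$ and $k\ge\max(3,r)$.

\paragraph*{Coset covers.}
A \emph{coset cover} $T$ consists of a finite group $G_a$ for each $a\in A$ and, for each $W\subseteq A$ with $|W|\le k$, a left coset $T_W$ of a subgroup of $\prod_{a\in W}G_a$. Restriction must map $T_W$ onto $T_V$ whenever $V\subseteq W$. We write $T_a$ for $T_{\{a\}}$. The componentwise product $T\times T'$ of two coset covers is a coset cover.

Let $\bX(T)$ have universe $\{(a,t)\mid a\in A,\ t\in T_a\}$. For each constraint $R(a_1,\dots,a_m)$ of $\bA$ and each $t\in T_{\{a_1,\dots,a_m\}}$, it has the constraint $R((a_1,t(a_1)),\dots,(a_m,t(a_m)))$.

\begin{lemma}\label{le:twin}
For every coset cover $T$ there is $\bX_1$ with $\bA\to\bX_1\equiv_k\bX(T)$.
\end{lemma}
\begin{proof}
The subgroups $L_W=T_W^{-1}T_W$ form a coset cover $L$. Put $\bX_1=\bX(L)$. The map $a\mapsto(a,1)$ is a homomorphism from $\bA$ to $\bX_1$.

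Say that a cell lies over $W$ if $W$ is the set of first coordinates of its entries. The group $L_W$ acts by left multiplication on the cells of $\bX_1$ over $W$, and we colour these cells by their orbits. Since $L_W$ restricts onto $L_V$, a projection maps an orbit onto an orbit, with fibres of equal size. So the colouring is equitable.

Left multiplication by $t\in T_W$ is a shape-preserving bijection from the cells of $\bX_1$ over $W$ to those of $\bX(T)$ over $W$. Use it to transport the colouring. The result does not depend on $t$, because $T_W=tL_W$. The bijections commute with projections, so $\bX_1\equiv_k\bX(T)$.
\end{proof}

It remains to find $T$ with $\bX(T)\to\bB$. The induction requires instances whose variables have different domains.

\paragraph*{Instances.}
Fix $n\ge3$. An \emph{algebra} is a finite non-empty set with an idempotent $n$-ary WNU $w$ that is \emph{special}, meaning that $w(x,\dots,x,w(x,\dots,x,y))=w(x,\dots,x,y)$. An \emph{instance} has finitely many variables $x$, each with an algebra $D_x$ as its domain. Each of its constraints is a tuple of distinct variables together with a subalgebra of the product of their domains. We use the following notions from \cite{Zhuk24}.

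The solution set is \emph{subdirect} if every value of every variable occurs in a solution. A \emph{path} is a sequence $z_0,C_1,z_1,\dots,C_m,z_m$ in which $z_{i-1}$ and $z_i$ are variables of the constraint $C_i$. It \emph{connects} $b_0$ to $b_m$ if there are values $b_1,\dots,b_{m-1}$ such that each $C_i$ has a tuple giving $b_{i-1}$ to $z_{i-1}$ and $b_i$ to $z_i$. An instance is \emph{cycle-consistent} if every constraint projects onto the domain of each of its variables, and every closed path connects each value to itself.

An instance is \emph{fragmented} if some two variables are joined by no path. It is \emph{linked} if any two values of any variable are connected by some closed path. A \emph{weakening} of a constraint is a constraint that it implies, on some of its variables. A weakening of an instance consists of some of its variables and of weakenings of its constraints. An instance is \emph{irreducible} if each of its weakenings is fragmented, is linked, or has a subdirect solution set.

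For a prime $p$ dividing $n-1$, regard $\ZZ_p$ as an algebra with $w=x_1+\dots+x_n$. Of the definition of a \emph{perfect linear} congruence $\theta$ of $D$ we need only this: there is a subalgebra $\zeta$ of some $D\times D\times\ZZ_p$ whose projection to $D\times D$ properly contains $\theta$, and such that each $(a,b,u)\in\zeta$ satisfies $(a,b)\in\theta\Leftrightarrow u=0$.

\begin{theorem}[Zhuk \cite{Zhuk24}]\label{thm:zhuk}
Let $\cI$ be a cycle-consistent irreducible instance with no solution. Then there are an instance $\Upsilon$ and a domain-preserving map $\varphi$ from its variables to those of $\cI$ such that:
\begin{enumerate}
\item[(a)] each constraint of $\Upsilon$ either is turned by $\varphi$ into a weakening of a constraint of $\cI$, or has all its variables sent to one variable and contains all constant tuples;
\item[(b)] each constraint relation of $\Upsilon$ is a union of products of blocks of perfect linear congruences, one congruence for each coordinate;
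\item[(c)] the solution set of $\Upsilon$ is not subdirect.
\end{enumerate}
\end{theorem}

To obtain this form in the terminology of \cite[Section 3]{Zhuk24}, weaken $\cI$ until it is crucial and apply the main inductive theorem of that section with the trivial reduction. That theorem says that a crucial, cycle-consistent, irreducible instance either is connected with a subdirect solution set, which is impossible here, or has an expanded covering with a linked connected subinstance $\Upsilon$ whose solution set is not subdirect. This gives (a) and (c). The constraints of a connected instance are rectangular, and in the linked case their congruences are perfect linear by \cite[Lemma 34(p)]{Zhuk24}. This gives (b).

\paragraph*{Lifts and strategies.}
An instance is \emph{over $\bA$} if each variable $x$ has a base point $\bar x\in A$, and the variables of each constraint have at most $k$ base points in total. Its \emph{lift} $\cI^T$ has a \emph{copy} $(x,t)$ of $x$, with domain $D_x$, for each $t\in T_{\bar x}$. For each constraint $R(x_1,\dots,x_m)$ with set of base points $V$ and each $t\in T_V$, the lift has the constraint $R((x_1,t(\bar x_1)),\dots,(x_m,t(\bar x_m)))$. A solution of $\cI^T$ yields one of $\cI^{T\times T'}$ by ignoring the second component. We use this repeatedly to replace finitely many covers by their product.

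For $K\ge k$, a \emph{$K$-strategy} for $\cI$ is a family of subalgebras $S_W$ of $\prod_{\bar x\in W}D_x$, for $|W|\le K$. The members of $S_W$ must satisfy all constraints based in $W$, and restriction must map $S_W$ onto $S_V$ for $V\subseteq W$. To \emph{trim} $\cI$ is to restrict each domain to the values that the strategy uses. Afterwards every constraint projects onto the domain of each of its variables. If $K>k$ and $b$ is a value used at $x$, then \emph{fixing $x=b$} gives the $(K-1)$-strategy
\[
S'_W=\{s|_W\mid s\in S_{W\cup\{\bar x\}},\ s(x)=b\}.
\]
These sets are subalgebras because $w$ is idempotent.

\paragraph*{The central case.}
In any term built from $w$, the total number of occurrences of variables is $1$ modulo $n-1$. Call a term \emph{neutral} in a variable if that variable occurs $0$ times modulo $n-1$. For an algebra $D$, let $\kappa(D)$ be the set of pairs $(a,b)$ such that $\tau(a,\bd)=\tau(b,\bd)$ for all terms $\tau$ neutral in their first variable and all tuples $\bd$ over $D$. This is an equivalence relation. It is a congruence, since substituting $w(d_1,\dots,z,\dots,d_{n-1})$ for the first variable of such a term gives a term neutral in $z$. Let $\cI/\kappa$ be the instance obtained by factoring each $D_x$ by $\kappa(D_x)$ and taking the images of the constraints.

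Call a congruence $\theta$ of $D$ \emph{good} if $\kappa(D/\theta)$ is not the equality relation. \emph{Perfect linear congruences are good.} Indeed, take $(a,b,u)\in\zeta$ with $(a,b)\notin\theta$. All triples $(d,d,0)$ are in $\zeta$. So if $\tau$ is neutral in its first variable, then $(\tau(a,\bd),\tau(b,\bd),0)\in\zeta$, and hence $(a/\theta,b/\theta)\in\kappa(D/\theta)$. Call a constraint \emph{good} if its relation is a union of products of blocks of good congruences, one for each coordinate.

\begin{lemma}\label{le:central}
Let $\cI$ be an instance over $\bA$ with a $k$-strategy $S$. If the solution set of $(\cI/\kappa)^T$ is subdirect, then $\cI^{T\times T'}$ has a solution for some coset cover $T'$.
\end{lemma}
\begin{proof}
Let $y$ range over the variables of $\cI^T$. Call $c\in\prod_yD_y$ a \emph{near-solution} if, on each constraint of $\cI^T$, it agrees modulo $\kappa$ in every coordinate with some tuple of the constraint. By hypothesis, for all $y$ and $b\in D_y$ there is a near-solution $c$ with $c(y)=b$.

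Let $\cM$ be the set of maps $z\mapsto\tau(z,c_1,\dots,c_m)$ on $\prod_yD_y$, where the $c_i$ are near-solutions and $\tau$ is neutral in all variables but the first. The first variable then occurs $1$ time modulo $n-1$. The set $\cM$ is a finite monoid under composition. Choose an idempotent $f\in\cM$ whose image $U$ is as small as possible. For $g\in\cM$, some power of $fgf$ is idempotent with image inside $U$, and hence equal to $U$. So $fg$ permutes $U$. As $f$ acts coordinatewise, we have $U=\prod_yU_y$ with $U_y=f_y(D_y)$.

Fix a near-solution $e$. For $b\in D_y$ define
\[
\lambda_{y,b}\colon U_y\to U_y,\qquad z\mapsto f_y\bigl(w(b,e(y),\dots,e(y),z)\bigr).
\]

\begin{claim}
Each $\lambda_{y,b}$ is a permutation.
\end{claim}
\begin{claimproof}
Take a near-solution $c$ with $c(y)=b$, and let $g(z)=f(w(c,e,\dots,e,z))$. Treat $c$, $e$ and the parameters of $f$ as distinct variables. Modulo $n-1$, each application of $g$ adds one occurrence of $c$, adds $n-2\equiv-1$ occurrences of $e$, and adds none of the parameters of $f$. Thus $g^{n-1}\in\cM$. Since $g^{n-1}=fg^{n-1}$, this map permutes $U$, and therefore so does $g$. The $y$-coordinate of $g$ on $U$ is $\lambda_{y,b}$.
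\end{claimproof}

For $a\in A$ let $G_a=\prod_y\mathrm{Sym}(U_y)$, the product being over all copies $y$ of variables based at $a$. For $s\in S_W$ let $\Lambda(s)\in\prod_{a\in W}G_a$ have component $\lambda_{y,s(x)}$ at each copy $y$ of $x$. Let $T'_W$ be the coset generated by these elements, that is, the set of all products
\[
\Lambda(s_1)\Lambda(s_2)^{-1}\Lambda(s_3)\cdots\Lambda(s_{2j})^{-1}\Lambda(s_{2j+1})\qquad(j\ge0,\ s_i\in S_W).
\]
Since $S_W$ restricts onto $S_V$, the family $T'$ is a coset cover. Give the variable $(x,(t,\gamma))$ of $\cI^{T\times T'}$ the value
\[
\gamma_y\bigl(f_y(e(y))\bigr),\qquad\text{where } y=(x,t).
\]

We check the constraint that arises from a constraint $R$ of $\cI$ based on $V$ and from $(t,\gamma)\in T_V\times T'_V$. Let $m$ be a common multiple of $n-1$ and of the orders of all $G_a$. Replacing inverses by $(m-1)$th powers, write $\gamma$ as a product of $\ell\equiv1\pmod{n-1}$ elements $\Lambda(s_i)$.

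The tuple of assigned values is then obtained by applying a single term, coordinatewise, to restrictions of the $s_i$, of $e$, and of the parameters of $f$. The restrictions of the $s_i$ lie in $R$. The term is neutral in the parameters of $f$. It is also neutral in $e$, which occurs $1-\ell\equiv0$ times. By the definition of $\kappa$, we may replace the restrictions of these near-solutions, one at a time, by $\kappa$-equivalent tuples of $R$ without changing the result. As $R$ is a subalgebra, the result lies in $R$.
\end{proof}

\paragraph*{The induction.}

\begin{proposition}\label{prop:lift}
Let $\cI$ be an instance over $\bA$ whose domains have at most $N$ elements. If $\cI$ has a $(k+2N-2)$-strategy, then $\cI^T$ has a solution for some coset cover $T$.
\end{proposition}
\begin{proof}
We use induction on $N$. For $N=1$ take trivial groups. Let $N\ge2$, put $K=k+2N-2$, and trim $\cI$ to its $K$-strategy $S$.

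\begin{claim}\label{cl:path}
If $s\in S_{\{\bar x,\bar y\}}$, then every path from $x$ to $y$ in a weakening of $\cI$ connects $s(x)$ to $s(y)$. In particular, $\cI$ and all its lifts are cycle-consistent.
\end{claim}
\begin{claimproof}
We use induction on the length of the path, the case of length $0$ being trivial. Let $z$ be the variable before $y$, and extend $s$ to $\{\bar x,\bar y,\bar z\}$. The restriction of $s$ to $\{\bar y,\bar z\}$ extends to the base points of the constraint of $\cI$ that implies the last constraint of the path. So the last step connects $s(z)$ to $s(y)$. The induction hypothesis applies to the part of the path from $x$ to $z$. For the second assertion take $x=y$, and note that a closed path in a lift projects to a closed path in $\cI$ with the same relations.
\end{claimproof}

Say that $T$ \emph{realizes} a weakening $\cJ$ of $\cI$ if, for each variable $x$ of $\cJ$ and each $b\in D_x$, some solution of $\cJ^T$ gives the value $b$ to all copies of $x$. To find such a $T$ it is enough to treat one pair $(x,b)$ at a time.

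\begin{claim}\label{cl:nonlinked}
If $\cJ$ is neither fragmented nor linked, then some cover realizes $\cJ$.
\end{claim}
\begin{claimproof}
Paths partition the pairs (variable, value) of $\cJ$ into components. There are at least two components, and each meets every domain. Fix $x=b$ and trim. By Claim~\ref{cl:path}, all remaining values lie in the component of $(x,b)$. So all domains now have at most $N-1$ elements, and the induction hypothesis applies.
\end{claimproof}

\begin{claim}\label{cl:good}
If all constraints of $\cJ$ are good, then some cover realizes $\cJ$.
\end{claim}
\begin{claimproof}
Form an instance $\cJ'$ with a variable $y_\theta$, based at $\bar y$ and with domain $D_y/\theta$, for each variable $y$ of $\cJ$ and each good congruence $\theta$ of $D_y$. For each $y$ that has a good congruence, impose the constraint $\{(d/\theta)_\theta\mid d\in D_y\}$ on the variables $y_\theta$. For each constraint of $\cJ$, impose its image modulo the congruences that witness its goodness.

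Fix $x=b$ in $S$. The image of the resulting strategy is a $(K-1)$-strategy for $\cJ'$, and we trim $\cJ'$ to it. Each domain of $\cJ'$ now either has fewer than $N$ elements, or is a whole algebra $D_y/\theta$, on which $\kappa$ is not equality. Hence all domains of $\cJ'/\kappa$ have at most $N-1$ elements.

Fixing any value of any variable of $\cJ'/\kappa$ leaves a $(K-2)$-strategy, and $K-2=k+2(N-1)-2$. By the induction hypothesis and by taking products, some lift of $\cJ'/\kappa$ has a subdirect solution set. By Lemma~\ref{le:central}, some lift of $\cJ'$ has a solution.

Give each copy of $y$ an element of $D_y$ that lies in the blocks assigned to the corresponding copies of the $y_\theta$. For the copies of $x$ we may choose $b$. This satisfies the lift of $\cJ$, because its constraints are unions of products of such blocks.
\end{claimproof}

There are finitely many weakenings of $\cI$, so one cover $T$ realizes all those in Claims~\ref{cl:nonlinked} and~\ref{cl:good}. A weakening $\cI'$ of $\cI^T$ has an \emph{image} $\cJ$, obtained by replacing each copy by its original variable. This image is a weakening of $\cI$, and every constraint of $\cI'$ is a constraint of $\cJ^T$. So if $T$ realizes $\cJ$, then the solution set of $\cI'$ is subdirect.

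\begin{claim}
The instance $\cI^T$ is irreducible.
\end{claim}
\begin{claimproof}
Let $\cI'$ be a weakening that is neither fragmented nor linked. Its image $\cJ$ is not fragmented. Let $y$ and $y'$ be copies of $x$ in $\cI'$. A path from $y$ to $y'$ projects to a closed path, so by Claim~\ref{cl:path} it connects each $b$ to $b$. Thus the component of $(y,b)$ in $\cI'$ depends only on $(x,b)$. Each constraint of $\cJ$ comes from a constraint of $\cI'$, so pairs connected in $\cJ$ have their copies in one component of $\cI'$. Therefore $\cJ$ is not linked, and $T$ realizes it.
\end{claimproof}

Suppose that $\cI^T$ has no solution, and take $\Upsilon$ and $\varphi$ from Theorem~\ref{thm:zhuk}. The constraints of the first kind in (a) are turned by $\varphi$ into a weakening $\cI'$ of $\cI^T$, in which we keep all variables. By (b), all its constraints are good. So $T$ realizes its image, and the solution set of $\cI'$ is subdirect. By (a), every solution of $\cI'$ composed with $\varphi$ is a solution of $\Upsilon$. This contradicts (c).
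\end{proof}

We can now prove $(2)\Rightarrow(3)$. Replace $\bB$ by its core, which preserves (2) and does not increase $|B|$. The core has an idempotent WNU polymorphism, and hence a special one \cite{MM}. Regard $\bA$ as an instance $\cI$ over itself, with variables $a\in A$, domains $B$, and the relation $\{f\in B^{\{\ba\}}\mid f(\ba)\in R(\bB)\}$ for each constraint $R(\ba)$. Closing the sets $S_W$ given by (2) under $w$ produces a $(k+2|B|-2)$-strategy. By Proposition~\ref{prop:lift} some $\cI^T$ has a solution, and this is a homomorphism $\bX(T)\to\bB$. Lemma~\ref{le:twin} supplies $\bX_1$. \qed

\section{Proof of Theorem \ref{thm:hard}}

Let $\bB_0$ have universe $\{0,1\}$ and the relations
\[
\mathrm{Plus}=\{(a,b,c)\mid a+b=c\},\qquad\mathrm{Times}=\{(a,b,c)\mid ab=c\},\qquad\mathrm{One}=\{1\},
\]
with arithmetic over the integers. By Lemma~\ref{le:transfer}, the next proposition proves the theorem for $\bB_0$ with $k=3$.

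\begin{proposition}\label{prop:irrational}
For every $K$ there is $\bA$ such that $\sos^K(\bA,\bB_0)$ is feasible and $\sos^1(\bA,\bB_0)$ has no rational solution.
\end{proposition}
\begin{proof}
Assume $K\ge2$. Let $n$ be large and put $\rho=\sqrt n$. The instance will assert that there is a bijection from $[n]$ to $S\times S$ for some $S\subseteq[n]$.

Consider real polynomials in $z_{tij}$, for $t,i,j\in[n]$. We work modulo the relations $z_{tij}^2=z_{tij}$, and $z_{tij}z_{t'i'j'}=0$ when exactly one of $t=t'$ and $(i,j)=(i',j')$ holds. The non-zero monomials correspond to the partial injections from $[n]$ to $[n]^2$. Put $y_{ij}=\sum_tz_{tij}$, $x_i=y_{ii}$ and $u_{lij}=x_ly_{ij}$.

The elements of $\bA$ are the $z_{tij}$, the partial sums of $\sum_{i,j}z_{tij}$ and of $\sum_tz_{tij}$ in lexicographic order, and the $u_{lij}$. Each is an idempotent polynomial of degree at most $2$. There is a Plus constraint for each step of each summation, and a One constraint on each complete sum $\sum_{i,j}z_{tij}$. For all $i,j,l$ there are also the constraints
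\[
\mathrm{Times}(x_i,x_j,y_{ij}),\qquad\mathrm{Times}(x_l,y_{ij},u_{lij}),\qquad\mathrm{Times}(y_{li},y_{lj},u_{lij}).
\]

\begin{claim}
If $n$ is not a square, then $\sos^1(\bA,\bB_0)$ has no rational solution.
\end{claim}
\begin{claimproof}
Given a solution, identify each element $a$ with the vector $v_{a,1}$. Computing inner products from the distributions on the constraints shows the following. Plus gives $a+b=c$, One gives $a=v_0$, and Times gives $\langle a,b\rangle=\langle c,v_0\rangle=\langle c,a\rangle$. In particular $\sum_{i,j}y_{ij}=nv_0$.

Let $\mu=\sum_i\langle x_i,v_0\rangle=\sum_i\|x_i\|^2$. We have $\|\sum_ix_i\|^2=\sum_{i,j}\langle y_{ij},v_0\rangle=n$, so $\mu\le\rho$. Moreover,
\[
\sum_{l,i,j}\langle y_{li},y_{lj}\rangle=\sum_{l,i,j}\langle x_l,y_{ij}\rangle=n\mu
\qquad\text{and}\qquad\sum_{l,i}\langle y_{li},x_l\rangle=n.
\]
Hence $0\le\sum_l\|\sum_iy_{li}-\rho x_l\|^2=2n(\mu-\rho)$. So $\mu$, which is a sum of values of the solution, equals $\sqrt n$.
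\end{claimproof}

Write $(a)_q=a(a-1)\cdots(a-q+1)$. For a non-zero monomial $P$ with $m$ distinct factors, in which the indices $i,j$ take $q$ distinct values, set
\[
\EE(P)=\frac{(\rho)_q}{(n)_q\,(n)_m},
\]
and extend $\EE$ linearly. If $n$ is a square, $\EE$ is the expectation over a uniformly random set $S$ of size $\rho$ and a uniformly random bijection $[n]\to S\times S$.

\begin{claim}\label{cl:identities}
For monomials $P$ with $m\le n/4$ factors, $\EE(P\sum_{i,j}z_{tij})=\EE(P)$ and $\EE(Py_{ij})=\EE(Px_ix_j)$.
\end{claim}
\begin{claimproof}
If $t$ is in the domain of $P$, then $P\sum_{i,j}z_{tij}=P$. Otherwise, group the pairs $(i,j)$ by whether they bring zero, one or two new values. This gives
\[
\EE\Bigl(P\sum_{i,j}z_{tij}\Bigr)=\EE(P)\,\frac{(q^2-m)+(2q+1)(\rho-q)+(\rho-q)(\rho-q-1)}{n-m}=\EE(P).
\]
Next, $Py_{ij}$ is either $P$ or a sum of $n-m$ monomials with $m+1$ factors. In both cases $\EE(Py_{ij})=(\rho)_{q'}/((n)_{q'}(n)_m)$, where $q'$ counts the values in $P$ together with $i$ and $j$. Applying this twice gives the same value for $\EE(Px_ix_j)$.
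\end{claimproof}

\begin{claim}\label{cl:psd}
For all large $n$, we have $\EE(P^2)\ge0$ for every polynomial $P$ of degree at most $4K$.
\end{claim}
\begin{claimproof}
Let $M$ be indexed by the sequences of at most $4K$ variables, with $\EE$ of the product as entry. An entry depends only on the two lengths and on which indices coincide. For each such pattern it is a fixed rational function of $\rho$, as $n=\rho^2$.

The matrices whose entries depend only on the pattern are those invariant under $\mathrm{Sym}([n])$. They form an algebra of dimension at most some $D=D(K)$. So $M$ has at most $D$ distinct eigenvalues. Consequently $M$ is positive semidefinite if and only if $\tr(Mg(M)^2)\ge0$ for all polynomials $g$ of degree less than $D$. This says that $H=(\tr M^{i+j+1})_{0\le i,j<D}$ is positive semidefinite.

Group the terms of each trace by the pattern of all their indices. A pattern with $s$ distinct indices occurs $(n)_s$ times, so the entries of $H$ are fixed rational functions of $\rho$. The principal minors of $H$ are non-negative at all large integers $\rho$, where $\EE$ is a true expectation. Being rational functions, they are non-negative at all large real $\rho$.
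\end{claimproof}

For $|V|\le2K$ and $f\in\{0,1\}^V$, let $I_f=\prod_{f(a)=1}a\prod_{f(a)=0}(1-a)$ and $p_V(f)=\EE(I_f)$. These values have the right marginals. Since $I_f=I_f^2$, Claim~\ref{cl:psd} shows that they are non-negative and that the moment matrix is positive semidefinite.

Each constraint is an equation $Q=0$ on a set $V$ of at most three elements. Claim~\ref{cl:identities} gives $\EE(QI_f)=0$ for $f\in\{0,1\}^V$. For the last family of constraints this uses
\[
y_{li}y_{lj}-x_ly_{ij}=(y_{li}-x_lx_i)y_{lj}+x_lx_i(y_{lj}-x_lx_j)+x_l(x_ix_j-y_{ij}).
\]
As $QI_f=Q(f)I_f$, assignments that violate the constraint have probability $0$. So $p$ solves $\sos^K(\bA,\bB_0)$, and any large non-square $n$ proves the proposition.
\end{proof}

Now let $\bB$ be any structure with no WNU polymorphism. By \cite{MM,BOP}, $\bB_0$ is homomorphically equivalent to a structure $\bB'$ on some $B^d$ whose relations are defined in $\bB$ by primitive positive formulas. Let $\Gamma(\bA)$ be the usual gadget replacement. Each element of $\bA$ becomes $d$ elements, each constraint becomes a copy of the corresponding formula with fresh quantified variables, and elements related by equality atoms are identified.

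We move solutions along this reduction in both directions by the following observation. Suppose that each element of one instance is given as a function of the values of at most $j$ elements of another. Suppose also that, under a solution of $\sos^L$ for the latter, these functions satisfy each constraint of the former with probability $1$. If $L/j$ is at least $\ell$ and at least the maximum arity, then the image distributions solve $\sos^\ell$. Indeed, marginals are preserved, and the new moment matrix has the form $N^{\top}MN$ for a $0/1$ matrix $N$. Rational solutions remain rational.

First, fix a homomorphism $\bB_0\to\bB'$, and witnesses for the quantified variables for each tuple of each relation of $\bB_0$. Before the identifications, each element of $\Gamma(\bA)$ is then a function of at most three elements of $\bA$. Under a solution of sufficiently high level, all atoms hold with probability $1$. Equality with probability $1$ is transitive, as one sees on a set of at most nine elements. So we may use any one representative of each identified class. It follows that $\sos^K(\Gamma(\bA),\bB)$ is feasible if $\bA$ is given by Proposition~\ref{prop:irrational} for a large enough level.

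Second, let $L$ be at least $3d$ and at least the number of variables of each formula, so that $L$ depends only on $\bB$. Using a homomorphism $\bB'\to\bB_0$, each element of $\bA$ is a function of its $d$ elements in $\Gamma(\bA)$. A rational solution of $\sos^L(\Gamma(\bA),\bB)$ would thus give a rational solution of $\sos^1(\bA,\bB_0)$, and there is none. By Lemma~\ref{le:transfer}, there is no $3L$-chain from $\Gamma(\bA)$ to $\bB$. \qed

\section{Proof of Theorem \ref{thm:all}}

For $(2)\Rightarrow(1)$, let $h\colon\bA^+\to\bX_1$ and $g\colon\bX_2\to\bB^+$ be homomorphisms. If $\bx$ is a cell of $\bA$, then $h(\bx)$ is guarded. Let $p_\bx$ be the distribution of $g(\by)$, where $\by$ is uniform among the cells of $\bX_2$ with the colour of $h(\bx)$. Projections have fibres of equal size, so $p$ solves $\sa^k$. The implication $(3)\Rightarrow(1)$ is part of Lemma~\ref{le:transfer}.

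We turn to $(1)\Rightarrow(2)$. A \emph{face} is a non-empty subset of $A$ of size at most $k$, or a constraint of $\bA$ with more than $k$ distinct entries. Write $\{F\}$ for the set of elements of a face $F$. Write $E\le F$ if $E=F$, or if $E$ is a set contained in $\{F\}$. Each cell $\bx$ of $\bA^+$ has a face $F(\bx)$, namely its set of entries if there are at most $k$ of them, and $\bx$ itself otherwise.

A \emph{regular cover} $S$ consists of non-empty finite sets $S_a=S_{\{a\}}$ and $S_F\subseteq\prod_{a\in\{F\}}S_a$ such that, for $E\le F$, restriction maps $S_F$ onto $S_E$ with fibres of equal size. Its \emph{size vector} is $(|S_F|)_F$. Regular covers are closed under componentwise products, and size vectors multiply.

For a cell $\bx$ of $\bA^+$ and $s\in S_{F(\bx)}$, let $\bx^s$ be obtained by replacing each entry $a$ with $(a,s(a))$. Let $\bX(S)$ have universe $\{(a,x)\mid x\in S_a\}$, and let its constraints be the $\bx^s$ for the constraints $\bx$ of $\bA^+$. Its guarded cells are exactly the cells $\bx^s$, and giving $\bx^s$ the colour $\bx$ is equitable. Hence regular covers with equal size vectors give $\equiv^g_k$-equivalent structures.

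The first cover we need adapts the tuple construction of \cite{BD}. Take a rational solution $p$ of $\sa^k(\bA,\bB)$ with common denominator $m$. Let $H_F$ be the set of sequences $(f_1,\dots,f_m)$ of maps $\{F\}\to B$ with empirical distribution $p_F$, viewed as a subset of $\prod_{a\in\{F\}}B^m$. The group $\mathrm{Sym}([m])$ acts transitively on each $H_F$ and commutes with restriction, so $H$ is a regular cover. Reading the first coordinate gives a homomorphism $\bX(H)\to\bB^+$.

Next, for a face $E$ and an integer $q\ge1$, define a regular cover $L=L^{E,q}$. Let $L_a=\ZZ_q$ for $a\in\{E\}$, and $L_a=\{0\}$ otherwise. If $E\le F$ and $E$ is not a singleton, let $L_F$ consist of the assignments whose sum over $\{E\}$ is $0$. Otherwise let $L_F$ be the full product. The restrictions are surjective group homomorphisms, since a face strictly below $F$ that is not above $E$ misses an element of $\{E\}$ whenever $E\le F$. Call a product of such covers \emph{linear}. If $L$ is linear, then $a\mapsto(a,0)$ is a homomorphism $\bA^+\to\bX(L)$.

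\begin{claim}
Every vector of positive rationals indexed by the faces is the quotient of the size vectors of two linear covers.
\end{claim}
\begin{claimproof}
These quotients form a multiplicative group. Let $[E\le F]\in\{0,1\}$ indicate whether $E\le F$. If $E$ is a singleton, then $|L_F^{E,q}|=q^{[E\le F]}$. Otherwise
\[
|L_F^{E,q}|=q^{-[E\le F]}\prod_{a\in\{E\}}|L_F^{\{a\},q}|.
\]
So the group contains $(q^{[E\le F]})_F$ for all $E$ and $q$. The matrix $([E\le F])_{E,F}$ is unitriangular, and hence invertible over $\ZZ$. The claim follows by treating each prime $q$ separately.
\end{claimproof}

Choose linear covers $L$ and $L'$ such that $H\times L$ and $L'$ have the same size vector. Then
\[
\bA^+\to\bX(L')\equiv^g_k\bX(H\times L)\to\bB^+,
\]
which proves (2).

For $k\le2$ we show that the $\sigma$-reducts of these two structures satisfy (3). If $k=1$, all cells are guarded. If $k=2$, the only unguarded cells of a structure $\bX(S)$ are pairs $((a,x),(a',x'))$ of distinct elements. Give each of them a new colour that records $(a,a')$. The number of pairs of this colour with a given first entry is $|S_{a'}|-|S_{\{a,a'\}}|/|S_a|$, and symmetrically for the second entry. So the extended colouring is equitable, and its parameters depend only on the size vector.

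Finally, let $k\ge3$, and let $\bA$ and $\bB$ be the complete graphs on $k+1$ and $k$ vertices. The uniform distributions on injective maps solve $\sa^k(\bA,\bB)$. If (3) held, Lemma~\ref{le:transfer} would give a solution of $\sos^1$. For $b\in B$ the vectors $v_{a,b}$ are pairwise orthogonal, so their sum $u_b$ satisfies
\[
\|u_b\|^2=\sum_a p_{\{a\}}(b)=\langle u_b,v_0\rangle\le\|u_b\|.
\]
Thus $\sum_ap_{\{a\}}(b)\le1$. Summing over $b$ gives $k+1\le k$, a contradiction. \qed

\section{Some Applications}

It is known that a bounded level of the sum-of-squares hierarchy decides the CSP of a template only if local consistency does \cite{TZ,AO19}. That result exhibits hard instances, and leaves open whether the hierarchy is stronger on other instances. Theorem~\ref{thm:taylor} and Lemma~\ref{le:transfer} show that for tractable templates it is not, up to a constant factor in the level.

\begin{corollary}
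Let $\bB$ have a WNU polymorphism and let $k\ge\max(3,r)$. If $\bA$ is $(k+2|B|-2)$-consistent for $\bB$, then $\sa^k(\bA,\bB)$ and $\sos^{\lfloor k/3\rfloor}(\bA,\bB)$ are feasible.
\end{corollary}

The second application extends the study of Weisfeiler-Leman invariance in \cite{BD,BBD} to all levels, for promise problems whose first template is tractable. Let $\bB\to\bC$. A test \emph{solves} $(\bB,\bC)$ if it accepts every structure homomorphic to $\bB$ and only structures homomorphic to $\bC$.

\begin{corollary}
Let $\bB\to\bC$, where $\bB$ has a WNU polymorphism. The following are equivalent:
\begin{enumerate}
\item for some $k$, if $\bX_1\equiv_k\bX_2\to\bB$ then $\bX_1\to\bC$;
\item $k$-consistency solves $(\bB,\bC)$ for some $k$;
\item $\sa^k$ solves $(\bB,\bC)$ for some $k$;
\item $\sos^k$ solves $(\bB,\bC)$ for some $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each condition is preserved when $k$ increases. Theorem~\ref{thm:taylor} gives $(1)\Rightarrow(2)$. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ hold because each test is at least as strong as the previous one for $k\ge r$. Lemma~\ref{le:transfer} gives $(4)\Rightarrow(1)$.
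\end{proof}

The hypothesis on $\bB$ cannot be dropped, since Atserias and Dalmau \cite{AD} give a promise problem that satisfies (3) but not (2).

\appendix
\section{Proof of Lemma \ref{le:transfer}}\label{app}

The identity map of $\bB$ gives rational solutions of all the relaxations for $(\bB,\bB)$. We move a solution $p$ backwards along the chain, from $\bY$ to $\bX$.

If $h\colon\bX\to\bY$ is a homomorphism, put $q_\bx=p_{h(\bx)}$. This is a solution for $\bX$. Its moment matrix is obtained from that of $p$ by selecting rows and the matching columns, possibly with repetition.

If $\bX\equiv_k\bY$, let $q_\bx$ be the average of $p_\by$ over the cells $\by$ of $\bY$ with the colour of $\bx$. Shapes agree and projections have fibres of equal size, so $q$ satisfies the linear conditions. It is rational if $p$ is. It remains to check positive semidefiniteness when $3\ell\le k$.

For a colour $c$ of $2\ell$-tuples, let $E_c^{\bY}$ be the $0/1$ matrix indexed by $Y^\ell\times Y^\ell$ that marks the pairs of colour $c$. Define $E_c^{\bX}$ in the same way. Let $|c|$ denote the number of cells of colour $c$ in either structure. The entry of $E_c^{\bY}E_d^{\bY}$ at a pair of colour $c'$ is $\sum_e|e|/|c'|$. Here $e$ ranges over the colours of the $3\ell$-tuples $\by_1\by_2\by_3$ for which $\by_1\by_2$, $\by_2\by_3$ and $\by_1\by_3$ have colours $c$, $d$ and $c'$. The same formula holds in $\bX$. So the matrices $E_c^{\bY}$ span an algebra $\mathcal A$ that contains the identity and is closed under transposition, and $E_c^{\bY}\mapsto E_c^{\bX}$ is an isomorphism of algebras.

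Let $M$ be the moment matrix of $p$. Let $\bar M=\sum_cE_c^{\bY}\otimes P_c$ be its orthogonal projection onto $\mathcal A\otimes\mathbb R^{B^\ell\times B^\ell}$, so that $P_c$ is the average of the blocks of $M$ at the pairs of colour $c$. The matrix $\bar M$ is symmetric. The projector $N$ onto its negative eigenspaces is a polynomial in $\bar M$, and so lies in the same algebra. Therefore $\tr(\bar MN)=\tr(MN)\ge0$, which forces $N=0$.

The moment matrix of $q$ is $\sum_cE_c^{\bX}\otimes P_c$. It is symmetric and has the same minimal polynomial as $\bar M$, so it is positive semidefinite. \qed

\end{document}
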